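\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of James's theorem and of its extension]{A short proof of James's compactness theorem and of its extension to operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasparis proved that a bounded linear operator \(T \colon X^* \to Y\) is \((w^*,w)\) continuous
whenever there is a set \(F \subset B_{Y^*}\) such that \(T\) is \((w^*,\tau_F)\) continuous and
each \(Tx^*\) attains its norm on \(F\). Here \(\tau_F\) is the topology of pointwise convergence on \(F\).
We give a short, self-contained proof of this result and of James's compactness theorem, for arbitrary
real or complex Banach spaces. A functional that fails to attain its supremum is obtained from a single
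induction, each step of which chooses one scalar by the intermediate value theorem and passes once to a subsequence.
The only other tools are the Hahn--Banach and Banach--Alaoglu theorems.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of R. C. James \cite{J1}, a bounded subset of a real Banach space is relatively weakly compact
as soon as every continuous linear functional has a maximum on it. For separable spaces there are short proofs,
based on Simons's inequality \cite{S1} or on the geometry of boundaries (\cite{FL}, \cite{M}).
They use a \(w^*\)-convergent sequence of functionals, which need not be available in a general space.

This obstacle has been overcome in two main ways. The first is the direct construction of a functional with no
maximum. It goes back to James and was simplified by J. D. Pryce \cite{P} and again by James \cite{J3}
(cf. also \cite{S2}). Pryce's argument underlies the exposition \cite{MW} and the quantitative results of \cite{CKS}.
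The second way goes through copies of \(\ell_1\). It was taken by M. Morillon \cite{Mo} and H. Pfitzner \cite{Pf},
who use Simons's inequality, Rosenthal's \(\ell_1\)-theorem and a construction of Hagler and Johnson.
I. Gasparis \cite{G} used Rosenthal's theorem, James's distortion theorem and a tree of subsequences to obtain
the following operator version of James's theorem.

\begin{Thm} \label{main}
Let \(T \colon X^* \to Y\) be a bounded linear operator, where \(X\) and \(Y\) are Banach spaces, and let
\(F \subset B_{Y^*}\). Suppose that
\begin{enumerate}
\item \(T\) is continuous from the \(w^*\) topology to the topology \(\tau_F\) of pointwise convergence on \(F\);
\item for each \(x^* \in X^*\), some \(y^* \in F\) satisfies \(|y^*(Tx^*)| = \|Tx^*\|\).
\end{enumerate}
Then \(T\) is \((w^*,w)\) continuous.
\end{Thm}

Our purpose is to give a simpler proof of Theorem \ref{main}, and with it of James's theorem.
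We build a series of affine functions on a bounded set \(K\) whose partial sums have suprema
\emph{strictly less than \(1\) and tending to \(1\)}. At a point where the full sum attained its supremum,
every tail of the series would be positive. The constant terms are arranged so that this is impossible.

Several ingredients come from earlier work. The triangular system of Lemma \ref{tri} is due to James
(\cite{J2}, cf. also \cite{O}). The form \(\sum_i b_i(g_i - g)\) of the final functional, and the control of \(g\)
by subsequences along which a lower limit becomes a limit, come from the proofs of James and Pryce. In \cite{J3}
these subsequences are already chosen in the course of the main induction. The idea of choosing coefficients by the
intermediate value theorem is taken from \cite[Lemma 3.2]{G}, where a multiplicative recursion for norms replaces
Simons's inequality.

What appears to be new is to apply the intermediate value theorem to the functions \eqref{phi} below,
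which contain the lower limit and a constant, so as to give them prescribed suprema. This makes the non-separable
case almost as short as the separable one. The proofs in \cite{P} and \cite{J3}, which are the closest to ours,
fix the weights in advance. They must then select each term by an optimization over a convex hull, and estimate
the resulting errors against the tails of the weights. Pryce also needs a preliminary diagonal argument over a dense set of
functionals (see \cite[Section 3]{CKS}). None of these steps occurs here. Nor do we use Simons's inequality,
any result on \(\ell_1\)-sequences, or the theorems of Eberlein--\v{S}mulian and Krein--\v{S}mulian.

Section \ref{S1} contains the construction. Theorem \ref{main} and James's theorem are deduced from it in Section \ref{S2}.

\section{Preliminaries} \label{S0}

We regard a Banach space \(X\) as a closed subspace of \(X^{**}\). Its elements are exactly the \(w^*\)-continuous
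linear functionals on \(X^*\). For \(K \subset X\), we write \(\overline{K}^{w^*}\) for the \(w^*\) closure of \(K\) in \(X^{**}\).
If \(E\) is a finite-dimensional subspace of \(X\), then \(E^\perp\) is its annihilator in \(X^*\). By linear algebra,
an element of \(X^{**}\) which vanishes on \(E^\perp\) belongs to \(E\).

It suffices to prove Theorem \ref{main} for real scalars. Indeed, for a complex Banach space \(Z\), the map
\(z^* \mapsto \operatorname{Re} z^*\) is a real-linear isometry of \(Z^*\) onto the dual of the underlying real space.
Since \(\operatorname{Im} z^*(z) = -\operatorname{Re} z^*(iz)\), this identification changes neither the weak topology of \(Z\)
nor the \(w^*\) topology of \(Z^*\). Hypotheses (1) and (2) then hold for the underlying real spaces, with \(F\) replaced by
\(\{\operatorname{Re}(\theta y^*) : y^* \in F, \ |\theta| = 1\}\), and the conclusion is the same.
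From now on all spaces are real unless stated otherwise.

\section{A functional that does not attain its supremum} \label{S1}

Throughout this section \(K\) is a bounded subset of a Banach space \(X\). We begin with James's classical lemma.

\begin{Lem} \label{tri}
If \(\overline{K}^{w^*} \not\subset X\), then there are a sequence \((x_j)\) in \(K\) and a bounded sequence
\((f_k)\) in \(X^*\) such that
\begin{equation} \label{T}
f_k(x_j) = 0 \ \text{ for } j < k, \qquad f_k(x_j) > 2 \ \text{ for } j \geq k .
\end{equation}
\end{Lem}

\begin{proof}
Take \(z \in \overline{K}^{w^*} \setminus X\) and put \(d = \operatorname{dist}(z,X) > 0\).
For every finite-dimensional subspace \(E\) of \(X\), the restriction \(z|_{E^\perp}\) has norm at least \(d\),
because a norm-preserving extension of it to \(X^*\) differs from \(z\) by an element of \(E\).

Suppose that \(x_j\) and \(f_j\), with \(z(f_j) > 2\), have been chosen for \(j < n\). Taking
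\(E = \operatorname{span}\{x_j : j < n\}\), we find \(f_n \in E^\perp\) with \(\|f_n\| \leq 3/d\) and \(z(f_n) > 2\).
Since \(z \in \overline{K}^{w^*}\), there is \(x_n \in K\) with \(f_k(x_n) > 2\) for all \(k \leq n\).
\end{proof}

The next lemma is the heart of the proof.

\begin{Lem} \label{key}
Suppose that a sequence \((x_j)\) in \(K\) and a bounded sequence \((f_k)\) in \(X^*\) satisfy \eqref{T}.
Then some \(u \in X^*\) does not attain its supremum on \(K\).
\end{Lem}

\begin{proof}
We construct infinite sets \(\mathbb{N} = M_1 \supset M_2 \supset \cdots\) with strictly increasing minima
\(m_n = \min M_n\), scalars \(b_n > 0\) and points \(v_n \in K\). Write \(g_n = f_{m_n}\) and, for \(x \in K\),
\begin{equation} \label{phi}
L_n(x) = \liminf_{k \in M_n} f_k(x), \qquad
\phi_n(x) = \sum_{i=1}^n b_i \bigl( g_i(x) - L_n(x) - 1 \bigr).
\end{equation}
Put also \(\phi_0 = 0\). We require that, for all \(n \geq 1\),
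\begin{gather}
1 - 2^{1-n} < \phi_n(v_n) \leq \sup_K \phi_n = 1 - 2^{-n}, \label{A} \\
\lim_{k \in M_{n+1}} f_k(v_n) = L_n(v_n). \label{B}
\end{gather}

Suppose that \(M_1, \dots, M_n\) and \(b_1, \dots, b_{n-1}\) have been chosen. Let \(s(t)\) be the value of
\(\sup_K \phi_n\) when \(b_n = t \geq 0\). The function \(s\) is continuous, since \(g_n - L_n - 1\) is bounded on \(K\).
We have \(s(0) \leq \sup_K \phi_{n-1} = 1 - 2^{1-n}\), because \(L_n \geq L_{n-1}\) when \(n > 1\).
On the other hand, \eqref{T} gives \(L_n(x_{m_n}) = 0\) and \(g_i(x_{m_n}) > 2\) for \(i \leq n\), so evaluation at \(x_{m_n}\) shows that
\begin{equation} \label{C}
s(t) \geq b_1 + \dots + b_{n-1} + t .
\end{equation}
By the intermediate value theorem there is \(b_n > 0\) with \(s(b_n) = 1 - 2^{-n}\). Choose \(v_n \in K\) satisfying \eqref{A},
and then an infinite set \(M_{n+1} \subset M_n \setminus \{m_n\}\) satisfying \eqref{B}. This completes the induction.

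By \eqref{C}, \(\sum_i b_i \leq 1\). We may therefore define
\[
r_n = \sum_{i > n} b_i, \qquad h_n = \frac{1}{r_n} \sum_{i > n} b_i g_i \in X^* .
\]
The sequence \((h_n)\) is bounded, so it has a \(w^*\)-cluster point \(g \in X^*\). As \(h_n\) is an average of the
\(g_i\) with \(i > n\),
\[
\liminf_i g_i(x) \leq g(x) \leq \limsup_i g_i(x) \qquad (x \in X).
\]
Now \((g_i)_{i > n}\) is a subsequence of \((f_k)_{k \in M_{n+1}}\). Hence \(g \geq L_n\) on \(K\), and
\(g(v_n) = L_n(v_n)\) by \eqref{B}. Thus the affine functions
\[
\psi_n(x) = \sum_{i=1}^n b_i \bigl( g_i(x) - g(x) - 1 \bigr)
\]
satisfy \(\psi_n \leq \phi_n\) on \(K\), with equality at \(v_n\). By \eqref{A},
\[
1 - 2^{1-n} < \sup_K \psi_n < 1 .
\]
They converge uniformly on \(K\) to \(\psi = u - \sum_i b_i\), where
\[
u = \sum_{i=1}^\infty b_i (g_i - g) \in X^* .
\]
Consequently \(\sup_K \psi = 1\). If \(u\) attained its supremum on \(K\) at a point \(x\), then \(\psi(x) = 1\), and so
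\[
0 < \psi(x) - \psi_n(x) = r_n \bigl( h_n(x) - g(x) - 1 \bigr) \qquad (n \geq 1).
\]
This would give \(h_n(x) > g(x) + 1\) for all \(n\), whereas \(g(x)\) is a cluster point of \((h_n(x))\).
\end{proof}

\begin{remark}
If \((f_k)\) is \(w^*\)-convergent, then \(g\) and all the \(L_n\) coincide on \(K\) with its limit. The sets \(M_n\) and the
points \(v_n\) can then be omitted. Their choice is all that the general case adds to the argument.
\end{remark}

\section{Proof of the main result} \label{S2}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{S0} we may assume that the scalars are real. The set
\[
K = \{ x \in X : \ x^*(x) \leq \|Tx^*\| \ \text{ for all } x^* \in X^* \}
\]
is convex, contains \(0\) and is bounded by \(\|T\|\). If \(y^* \in F\), then the functionals \(\pm T^*y^*\) are
\(w^*\)-continuous on \(X^*\), by (1). They therefore belong to \(X\), and in fact to \(K\), since \(\|y^*\| \leq 1\).
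It follows from (2) that every \(x^* \in X^*\) attains its supremum on \(K\), and that this supremum equals \(\|Tx^*\|\).
Lemmas \ref{tri} and \ref{key} now show that \(\overline{K}^{w^*} \subset X\).

Let \(y^* \in B_{Y^*}\) be arbitrary. Then
\[
(T^*y^*)(x^*) \leq \|Tx^*\| = \sup_{x \in K} x^*(x) \qquad (x^* \in X^*).
\]
The Hahn--Banach separation theorem, applied in \((X^{**}, w^*)\) to the closed convex set \(\overline{K}^{w^*}\), gives
\(T^*y^* \in \overline{K}^{w^*} \subset X\). Thus \(y^* \circ T\) is \(w^*\)-continuous for every \(y^* \in B_{Y^*}\),
which means that \(T\) is \((w^*,w)\) continuous.
\end{proof}

\begin{Cor}[James's compactness theorem]
A bounded subset \(K\) of a real or complex Banach space \(X\) is relatively weakly compact under either of the
following assumptions:
\begin{enumerate}
\item \(\operatorname{Re} x^*\) has a maximum on \(K\) for every \(x^* \in X^*\);
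\item \(|x^*|\) has a maximum on \(K\) for every \(x^* \in X^*\).
\end{enumerate}
\end{Cor}

\begin{proof}
Assume (1) and pass to the underlying real space. By Lemmas \ref{tri} and \ref{key}, the \(w^*\)-compact set
\(\overline{K}^{w^*}\) lies in \(X\), where the \(w^*\) topology of \(X^{**}\) is the weak topology.
If (2) holds, then (1) holds for the larger bounded set \(\{\theta x : x \in K, \ |\theta| = 1\}\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKS} B. Cascales, O. F. K. Kalenda and J. Spurn\'y, \emph{A quantitative version of James' compactness theorem},
arXiv:1005.5693.

\bibitem{FL} V. P. Fonf and J. Lindenstrauss, \emph{Boundaries and generation of convex sets},
Israel J. Math. \textbf{136} (2003), 157--172.

\bibitem{G} I. Gasparis, \emph{An extension of James's compactness theorem}, arXiv:1407.3655.

\bibitem{J1} R. C. James, \emph{Weakly compact sets}, Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.

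\bibitem{J2} R. C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

\bibitem{J3} R. C. James, \emph{Reflexivity and the sup of linear functionals}, Israel J. Math. \textbf{13} (1972), 289--300.

\bibitem{M} W. B. Moors, \emph{An elementary proof of James' characterization of weak compactness},
Bull. Aust. Math. Soc. \textbf{84} (2011), 98--102.

\bibitem{MW} W. B. Moors and S. J. White, \emph{James' weak compactness theorem: an exposition}, arXiv:1705.06406.

\bibitem{Mo} M. Morillon, \emph{A new proof of James' sup theorem}, Extracta Math. \textbf{20} (2005), 261--271.

\bibitem{O} E. Oja, \emph{A short proof of a characterization of reflexivity of James},
Proc. Amer. Math. Soc. \textbf{126} (1998), 2507--2508.

\bibitem{Pf} H. Pfitzner, \emph{Boundaries for Banach spaces determine weak compactness},
Invent. Math. \textbf{182} (2010), 585--604.

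\bibitem{P} J. D. Pryce, \emph{Weak compactness in locally convex spaces},
Proc. Amer. Math. Soc. \textbf{17} (1966), 148--155.

\bibitem{S1} S. Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. \textbf{40} (1972), 703--708.

\bibitem{S2} S. Simons, \emph{Maximinimax, minimax, and antiminimax theorems and a result of R. C. James},
Pacific J. Math. \textbf{40} (1972), 709--718.

\end{thebibliography}
\end{document}
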